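\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}} \def\C{{\bf C}} \def\Z{{\bf Z}} \def\N{{\bf N}} \def\Q{{\bf Q}}
\def\Sg{\Sigma} \def\vt{\vartheta} \def\La{\Lambda} \def\ii{\sqrt{-1}}
\def\A{{\cal A}} \def\H{{\cal H}}
\def\hb{\hfill\rule{1.5mm}{2mm}\medskip}

\title{Short closed characteristics on compact convex\\ hypersurfaces in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it We bound the actions of $n$ geometrically distinct closed characteristics on a non-degenerate compact convex hypersurface in $\R^{2n}$ without any pinching condition. Suppose that the Hessian of its squared gauge function is at least that of an ellipsoid with actions $a_1\le\dots\le a_n$. If the hypersurface is centrally symmetric, or if its shortest closed characteristic is shorter than the others by a fixed factor, then the $j$-th shortest one has action at most $Ca_j$ for every $j\le n$. In general $[j/2]+1$ closed characteristics obey this bound. The constant does not depend on the hypersurface. We deduce an analogue of Minkowski's second theorem and a bound for nonlinear normal modes at arbitrary energy.}
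\end{abstract}

{\bf Running title}: Short closed characteristics

\section{Introduction and main results}

Let $n\ge2$, and let $\H(2n)$ be the set of smooth compact hypersurfaces $\Sg\subset\R^{2n}$ which have positive curvature and bound a convex body with the origin in its interior. Let $H$ be the positively $2$-homogeneous function with $H^{-1}(1)=\Sg$. A {\it closed characteristic} $(\tau,y)$ on $\Sg$ is a solution of
\begin{equation}
\dot y=JH'(y),\qquad y(\tau)=y(0)\in\Sg,\qquad
J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}.
\end{equation}
In this normalization the period $\tau>0$ equals the {\it action} $\frac12\int_0^\tau Jy\cdot\dot y\,dt$. We call $(\tau,y)$ {\it prime} if $\tau$ is the minimal period, and we write $y^m$ for $(m\tau,y)$. Prime closed characteristics with different images are {\it geometrically distinct}. We call $\Sg$ {\it non-degenerate} if $1$ is a Floquet multiplier of algebraic multiplicity exactly $2$ for every closed characteristic, iterates included. In that case we list the actions of the geometrically distinct prime closed characteristics as
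$$\tau_1\le\tau_2\le\tau_3\le\cdots,$$
with $\tau_j=\infty$ if there are fewer than $j$. The model is the ellipsoid $Q_a^{-1}(1)$, where
\begin{equation}
Q_a(x)=\pi\sum_{l=1}^n\frac{x_l^2+x_{n+l}^2}{a_l},\qquad 0<a_1\le\dots\le a_n.
\end{equation}
If the ratios of the $a_l$ are irrational, it has exactly $n$ prime closed characteristics, and $\tau_j=a_j$.

The early multiplicity theorems say how long their solutions are. Near a non-degenerate minimum, the $n$ periodic orbits of A. Weinstein \cite{Wei} have periods close to those of the linearized system. If $\Sg$ lies between concentric spheres of radii $r\le R<\sqrt2\,r$, the $n$ closed characteristics of I. Ekeland and J.-M. Lasry \cite{EL} have action at most $\pi R^2$. A version for hypersurfaces pinched between two nearby ellipsoids is in \cite{BLMR}.

Index iteration theory removed the pinching. Y. Long and C. Zhu \cite{LoZ} obtained $[n/2]+1$ closed characteristics on every $\Sg\in\H(2n)$, and $n$ in the non-degenerate case. C. Liu, Y. Long and C. Zhu \cite{LLZ} obtained $n$ when $\Sg=-\Sg$. With no extra assumption, the bound $n$ was reached for $n=3$ by W. Wang, X. Hu and Y. Long \cite{WHL}, for $n=4$ by W. Wang \cite{Wan}, and for all $n$ by E. \c{C}ineli, V. Ginzburg and B. G\"urel \cite{CGG1}. For recent developments see \cite{CGG2} and \cite{FZ}.

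These proofs argue by contradiction at very high iterates, and they do not locate the closed characteristics in the action spectrum. The first action is well understood: it is bounded by that of any enclosing ellipsoid (cf. \cite{CW}), and in terms of the volume (cf. \cite{Vit}, \cite{AMO}). To our knowledge, no bound for $\tau_n$ is known which stays uniform when $\Sg$ becomes thin. We prove such bounds under the one-sided condition
\begin{equation}\label{Q}
H''(x)\ge Q_a''\qquad\forall\,x\in\Sg.
\end{equation}
Every $\Sg\in\H(2n)$ satisfies (\ref{Q}) for some $a$. Any positive definite quadratic form can serve as the lower bound, because a linear symplectic change of coordinates turns it into some $Q_a$.

\medskip
{\bf Theorem 1.1.} {\it There are constants $C_n$ and $C_{n,\varepsilon}$, depending only on their subscripts, such that the following hold for every non-degenerate $\Sg\in\H(2n)$ satisfying (\ref{Q}) and every $1\le j\le n$.

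(i) If $\Sg=-\Sg$, then $\tau_j\le C_na_j$.

(ii) If $\tau_2\ge(1+\varepsilon)\tau_1$ for some $\varepsilon>0$, then $\tau_j\le C_{n,\varepsilon}\,a_j$.

(iii) In every case $\tau_{[j/2]+1}\le C_na_j$.}

\medskip
Ellipsoids show that (i) and (ii) are optimal up to the constant. We assume no upper bound for the curvature, no inner radius and no bound for $a_n/a_1$. The next theorem needs neither a curvature bound nor symmetry. It says that the linearized flow along the shortest closed characteristics controls the actions of the others.

\medskip
{\bf Theorem 1.2.} {\it Let $\Sg\in\H(2n)$ be non-degenerate, $1\le j\le n$ and $0<\vt<1/2$. Suppose that each closed characteristic of action less than $2\tau_1$ has at most $n-j$ Floquet multipliers, counted with multiplicity, on the arc $\{e^{2\pi\ii\theta}\mid0<\theta<\vt\}$. Then $\tau_j\le C_n\tau_1/\vt$.}

\medskip
We give three consequences of Theorem 1.1, with $C_n$ enlarged if necessary. The first is a bound of Ekeland--Lasry type without pinching.

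\medskip
{\bf Corollary 1.3.} {\it Let $\Sg\in\H(2n)$ be non-degenerate, with all principal curvatures at least $1/R$. Then it carries $[n/2]+1$ geometrically distinct closed characteristics of action at most $C_nR^2$, and $n$ of them if $\Sg=-\Sg$.}

\medskip
The second has the form of Minkowski's second theorem, with the $\tau_j$ as successive minima. The number $\kappa$ in it measures uniform convexity. It is unchanged by all invertible linear maps, symplectic or not.

\medskip
{\bf Corollary 1.4.} {\it Let $\Sg=-\Sg\in\H(2n)$ be non-degenerate and bound the body $K$. Suppose $H''\ge Q''$ and $H\le\kappa Q$ on $\Sg$ for a positive definite quadratic form $Q$. Then}
$$\tau_1\tau_2\cdots\tau_n\le(C_n\kappa)^n\,n!\,{\rm vol}(K).$$

The third concerns nonlinear normal modes. The harmonic oscillator with frequencies $\omega_j$ has modes of action $2\pi E/\omega_j$ at energy $E$. Stiffening it cannot raise any of these by more than a dimensional factor.

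\medskip
{\bf Corollary 1.5.} {\it Let $V:\R^n\to\R$ be smooth and even, with $V(0)=0$ and $V''\ge{\rm diag}(\omega_1^2,\dots,\omega_n^2)$, where $\omega_1\ge\dots\ge\omega_n>0$. If $E>0$ and the level $\{\frac12|p|^2+V(q)=E\}$ is non-degenerate, then $\tau_j\le C_nE/\omega_j$ on it for $1\le j\le n$.}

\medskip
These results have limits. They do not increase the known number of closed characteristics, and they leave the multiplicity conjecture for star-shaped hypersurfaces open. We have not removed non-degeneracy, nor obtained $\tau_j\le C_na_j$ for non-symmetric hypersurfaces whose two shortest actions nearly coincide. The constants come from a compactness argument and are not explicit.

The difficulty is that $a_j/\tau_1$ is unbounded. The common index jump theorem of \cite{LoZ} uses a time at which all closed characteristics close up with an error smaller than $\tau_1$. Dirichlet's theorem bounds such a time only in terms of powers of $a_j/\tau_1$. We proceed in four steps instead.

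(1) We let each rotation close up only with an error proportional to its own period, but we prescribe the sign of the error. We call a time {\it forward} if all rotations are just past a full turn, and {\it backward} if all are just short of one. Both kinds occur at times of order $a_j$.

(2) At a forward time, the sublevel set of the dual action functional is a homology sphere.

(3) Some backward time becomes forward after repeated doubling. By the Smith inequality, its sublevel set is a homology sphere too. Its Fadell--Rabinowitz index is then a signed count of closed characteristics.

(4) The curvature bound forces a large drop of the Morse index just before a backward time. Comparing with (3), we find enough prime closed characteristics.

The use of the Smith inequality to transport information from a recurrence time is due to \cite{CGG1}. Opposite directions in the torus of phases are used in \cite{LoZ}, and they underlie the commutative property in \cite{Wan}. Our treatment of symmetric orbits follows the idea of \cite{LLZ}. The new points are the sign-controlled recurrence on many scales, the passage between backward and forward times, and the estimate in Lemma 3.3.

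Sections 2 and 3 contain the critical point theory and the index estimates. Section 4 treats forward and backward times, and Section 5 proves the results above. We write $[x]$ for the integer part of $x$, and extend the inner product $u\cdot v$ bilinearly to $\C^{2n}$.

\section{Critical point theory for closed characteristics}

In this section and the next, $\Sg\in\H(2n)$ is non-degenerate. Let $\Gamma=\{1\}$ or, if $\Sg=-\Sg$, possibly $\Gamma=\{\pm1\}$. Put $G=S^1\times\Gamma$. When $\Sg=-\Sg$, a prime closed characteristic $(\tau,y)$ is {\it symmetric} if $y(t+\tau/2)=-y(t)$. Otherwise $y$ and $-y$ are geometrically distinct.

For $u\in L^2(\R/\Z,\R^{2n})$ of mean zero and a primitive $\gamma$ of $u$, put $\A(u)=\frac12\int_0^1J\gamma\cdot u\,dt$. Let $H^*$ be the Fenchel transform of $H$. Clarke's dual action functional and its sublevel sets are
$$\Psi(u)=\int_0^1H^*(-Ju)\,dt\quad\mbox{on }\{\A=1\},\qquad Y_t=\{\Psi<t\}.$$
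The group $G$ acts by time shift and multiplication, and preserves $\Psi$. We use the following standard facts. They follow from the finite dimensional reduction of \cite{EkH}, Section II.2 (see also Section 2 of \cite{BBLM}), which commutes with the action of $G$.

\medskip
{\bf Proposition 2.1.} {\it (i) The critical set of $\Psi$ consists of one circle for each iterate $y^m$ of each prime closed characteristic $(\tau,y)$. The critical value is $m\tau$. The Morse index $i(y^m)$ is the index of the form
\begin{equation}\label{form}
q(\xi)=\int\big(S^{-1}J\dot\xi\cdot J\dot\xi+J\dot\xi\cdot\xi\big)\,dt,\qquad S(t)=H''(y(t)),
\end{equation}
on $m\tau$-periodic fields. The minimum of $\Psi$ is $\tau_1$, so a closed characteristic of action $\tau_1$ has index zero.

(ii) For regular $t$, the set $Y_t$ is $G$-homotopy equivalent to a finite dimensional $G$-manifold. Only finitely many critical orbits lie below $t$. Crossing a critical value amounts to attaching the negative disc bundles of the critical $G$-orbits on that level.}

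\medskip
In particular the Euler characteristic of $Y_t$ is zero. For regular $s<t$, if $H_q(Y_t,Y_s;\Z_2)\ne0$, then some iterate with action in $(s,t)$ has index $q$ or $q-1$.

Put $\epsilon(y^m)=(-1)^{i(y^m)}$ if the isotropy group in $G$ of the critical point preserves the orientation of its negative space, and $\epsilon(y^m)=0$ otherwise. Isotropy groups are finite, so for regular $t$ we have
\begin{equation}\label{euler}
\sum_q(-1)^q\dim H^q_G(Y_t;\Q)=\sum_{[y]}\ \sum_{m\tau_y<t}\epsilon(y^m).
\end{equation}
Here $[y]$ runs over the prime closed characteristics modulo $\Gamma$, and $\tau_y$ is the action of $y$.

\medskip
{\bf Lemma 2.2.} {\it The number $\epsilon(y^m)$ depends only on $y$ and the parity of $m$.}

{\bf Proof.} The isotropy group is cyclic. Let $g$ be a generator, and let $e_\pm$ be the dimension of its $(\pm1)$-eigenspace in the negative space. Then $\det g=(-1)^{e_-}$ on the negative space, and $i(y^m)\equiv e_++e_-$ mod $2$. Moreover $e_\pm$ is the index of (\ref{form}) on the fields with $g\xi=\pm\xi$.

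If $\Gamma=\{\pm1\}$ and $y$ is symmetric, take $g\xi(t)=-\xi(t+\tau/2)$. Then $e_+$ and $e_-$ are independent of $m$. Otherwise take $g\xi(t)=\xi(t+\tau)$. Then $e_+=i(y)$, while $e_-$ is zero for odd $m$ and is the index on $\tau$-antiperiodic fields for even $m$. \hb

{\bf Lemma 2.3.} {\it For $s>0$, the inclusion $Y_s\subset Y_{s+\tau_1}$ is null-homotopic.}

{\bf Proof.} Fix a minimum point $v$ of $\Psi$. For $\lambda\in[0,1]$ put $b=\sqrt{(1-\lambda)s}$, $c=\sqrt{\lambda\tau_1}$ and $\alpha=b/(b+c)$. For $u\in Y_s$ define
$$u_\lambda(t)=\frac{\sqrt{1-\lambda}}{\alpha}\,u\Big(\frac t\alpha\Big)\ \mbox{ on }[0,\alpha),\qquad
u_\lambda(t)=\frac{\sqrt\lambda}{1-\alpha}\,v\Big(\frac{t-\alpha}{1-\alpha}\Big)\ \mbox{ on }[\alpha,1).$$
A primitive of $u_\lambda$ is a concatenation of two loops with actions $1-\lambda$ and $\lambda$, so $\A(u_\lambda)=1$. The $L^2$-norm of the first piece tends to $0$ as $\lambda\to1$, and that of the second as $\lambda\to0$. Hence this is a homotopy from $u$ to $v$. For $0<\lambda<1$,
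$$\Psi(u_\lambda)=\frac{1-\lambda}\alpha\Psi(u)+\frac{\lambda\tau_1}{1-\alpha}<(b+c)^2\le s+\tau_1.$$
This proves the lemma. \hb

Let $e\in H^2_{S^1}(Y_t;\Q)$ be the Euler class. The Ekeland--Hofer critical values are
$$c_k=\inf\{t\mid e^{k-1}\ne0\mbox{ in }H^*_{S^1}(Y_t;\Q)\},\qquad k\ge1.$$
For regular $t>\tau_1$, the Fadell--Rabinowitz index $N(t)$ is defined by $c_{N(t)}<t<c_{N(t)+1}$.

\medskip
{\bf Proposition 2.4.} {\it We have $c_1=\tau_1$ and $c_k\le c_{k+1}\le c_k+\tau_1$. For each $k$, some iterate has action $c_k$ and index $2k-2$.}

{\bf Proof.} Let $s>c_k$ and suppose $e^k=0$ on $Y_{s+\tau_1}$. By the Gysin sequence, $e^{k-1}$ is the fibre integral of a class in $H^{2k-1}(Y_{s+\tau_1};\Q)$. This class vanishes on $Y_s$ by Lemma 2.3. Hence $e^{k-1}=0$ on $Y_s$, contrary to $s>c_k$. Thus $c_{k+1}\le c_k+\tau_1$.

For small $\eta>0$, the class $e^{k-1}$ is non-zero on $Y_{c_k+\eta}$ and zero on $Y_{c_k-\eta}$. So $H^{2k-2}_{S^1}(Y_{c_k+\eta},Y_{c_k-\eta};\Q)\ne0$, and Proposition 2.1 gives the iterate. \hb

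{\bf Proposition 2.5.} {\it Let $t>\tau_1$ and $\beta\in\N$. Suppose that $2^\beta t$ is regular and $\dim H_*(Y_{2^\beta t};\Z_2)=2$. Then}
$$N(t)=\sum_{[y]}\ \sum_{m\tau_y<t}\epsilon(y^m).$$

{\bf Proof.} The values $t,2t,\dots,2^\beta t$ are all regular. Doubling of loops identifies $Y_s$ with the fixed set of $\Z_2\subset S^1$ in $Y_{2s}$. The Smith inequality (\cite{Bre}, Chapter III) therefore gives $\dim H_*(Y_t;\Z_2)\le2$, and so $\dim H^*(Y_t;\Q)\le2$.

The graded $\Q[e]$-module $A=H^*_{S^1}(Y_t;\Q)$ is finite dimensional. By the Gysin sequence, $\dim H^*(Y_t;\Q)=2\dim(A/eA)$. Hence $A$ is generated by $1$, that is, $A=\Q[e]/(e^{N(t)})$. The group $\Gamma$ fixes $e$, so $H^*_G(Y_t;\Q)=A$. Now apply (\ref{euler}). \hb

\section{Index iteration theory for closed characteristics}

Fix a prime closed characteristic $(\tau,y)$ and put $S(t)=H''(y(t))$. Let $T=\tau$ or, if $y$ is symmetric, possibly $T=\tau/2$. Then $S$ is $T$-periodic. Let $M_T$ be the time $T$ map of $\dot\xi=JS\xi$. The {\it Bott function} $\La_T(\vt)$ is the index of the Hermitian form
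$$q(\xi,\eta)=\int_0^T\big(S^{-1}J\dot\xi\cdot\overline{J\dot\eta}+J\dot\xi\cdot\bar\eta\big)\,dt$$
on the complex $W^{1,2}_{loc}$ fields with $\xi(t+T)=e^{2\pi\ii\vt}\xi(t)$. We recall its properties from Section I.5 of \cite{Eke} and Chapters 9 and 15 of \cite{Lon}.

\medskip
{\bf Proposition 3.1.} {\it (i) The function $\La_T$ is finite, even and $1$-periodic. On $(0,1)$ it is locally constant, except where $e^{2\pi\ii\vt}$ is an eigenvalue of $M_T$. There its one-sided limits differ by at most the algebraic multiplicity.

(ii) We have $i(y^m)=\sum_{k=0}^{m-1}\La_\tau(k/m)$. If $y$ is symmetric, then $\La_\tau(\vt)=\La_{\tau/2}(\vt/2)+\La_{\tau/2}(\vt/2+1/2)$.

(iii) Since $y$ is non-degenerate, $\lim_{\vt\to0^+}\La_\tau(\vt)=i(y)+n+1$.}

\medskip
Let $e^{2\pi\ii\theta_l}$, with $0<\theta_l<1/2$, be the Floquet multipliers on the open upper half circle, listed with multiplicity. There are at most $n-1$ of them, and the {\it angles} $\theta_l$ are irrational. By Proposition 3.1 there are $\sigma_l\in\{-1,0,1\}$ such that
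\begin{equation}\label{bott}
\La_\tau(\vt)=i(y)+n+1-\sum_{\theta_l<\vt}\sigma_l\ \ge\ i(y)+2
\end{equation}
for every $\vt\in(0,1/2]$ which is not an angle. Put $p=\La_\tau(1/2)$ and $\hat i(y)=p+2\sum_l\sigma_l\theta_l$. The number $\hat i(y)$ is the mean index. It is the mean value of $\La_\tau$, so $\hat i(y)\ge2$.

\medskip
{\bf Lemma 3.2.} {\it For all $m\ge1$,}
\begin{align}
&i(y^m)+n+1=mp+\sum_l\sigma_l\big(2[m\theta_l]+1\big),\label{iter}\\
&|i(y^m)+n+1-m\hat i(y)|\le n-1,\label{mean}\\
&i(y^{m+1})\ge i(y^m)+i(y)+2.\label{step}
\end{align}

{\bf Proof.} Insert (\ref{bott}) into Proposition 3.1(ii) to get (\ref{iter}), which implies (\ref{mean}). By (\ref{iter}), the difference $i(y^{m+1})-i(y^m)-i(y)-(n+1)$ is a sum of terms $\pm\sigma_l$, one for each $l$. This gives (\ref{step}). \hb

The curvature enters only through the next lemma. For Corollary 1.5 we allow a weaker form of (\ref{Q}):

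\smallskip
(W) {\it Along each prime closed characteristic, $S(t)\ge\lambda(t)Q_a''$ for a continuous positive $\tau$-periodic function $\lambda$ of mean value at least $1$.}

\medskip
{\bf Lemma 3.3.} {\it Let $1\le j\le n$.

(i) If (W) holds and $0<\vt<T/a_j$, then $\La_T(\vt)\ge j$. In particular $\tau_1\le a_1$.

(ii) If (\ref{Q}) holds and $0<\vt<\min\{1,\tau/(4a_j)\}$, then $\La_\tau(\vt)\ge j+1$.}

{\bf Proof.} Let $F\subset\C^{2n}$ consist of the vectors $c$ which involve only the coordinates $x_l,x_{n+l}$ with $l\le j$ and satisfy $\ii Jc=-c$. Then $\dim_\C F=j$, and $(Q_a'')^{-1}Jc\cdot\overline{Jc}\le\frac{a_j}{2\pi}|c|^2$ on $F$.

(i) After averaging, we may assume that $\lambda$ is $T$-periodic. Put $\nu=2\pi\vt/\int_0^T\lambda<2\pi/a_j$ and $\xi(t)=\exp(\ii\nu\int_0^t\lambda)\,c$. For $0\ne c\in F$,
$$q(\xi,\xi)\le|c|^2\int_0^T\nu\lambda\Big(\frac{\nu a_j}{2\pi}-1\Big)dt<0.$$
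So $\La_T(\vt)\ge j$. If $\tau_1>a_1$, the choice $\vt=1$ would give a positive index to a closed characteristic of action $\tau_1$. This is impossible.

(ii) Put $\nu=2\pi\vt/\tau$. Homogeneity gives $Sy=H'(y)=-J\dot y$. Hence
$$Jy\cdot\dot y=2,\qquad S^{-1}J\dot y\cdot J\dot y=2,\qquad J\ddot y=-S\dot y,\qquad \int_0^\tau S\dot y\,dt=0.$$
For $c\in F$ define
$$\eta_c(t)=c-\tfrac12(Jy(0)\cdot c)\,\dot y(t),\qquad \xi_c(t)=e^{\ii\nu t}\eta_c(t).$$
Then $Jy(0)\cdot\xi_c(0)=0$. Expanding $q$, and using the identities above together with $\int_0^\tau\dot y\,dt=0$, we obtain
$$q(\xi_c,\xi_c)=-\nu\tau|c|^2+\nu^2\int_0^\tau S^{-1}J\eta_c\cdot\overline{J\eta_c}\,dt.$$
By (\ref{Q}) we have $Q_a(y(0))\le H(y(0))=1$, so $|Jy(0)\cdot c|^2\le a_j|c|^2/\pi$. The integrand is therefore at most
$$2\cdot\frac{a_j}{2\pi}|c|^2+2\cdot\frac{a_j}{4\pi}|c|^2\cdot2=\frac{2a_j}\pi|c|^2.$$
Since $\nu<\pi/(2a_j)$, the fields $\xi_c$ form a $j$-dimensional space $F'$ on which $q$ is negative definite.

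Let $w=y-y(0)$ on $[0,\tau]$. It vanishes at both ends, so it extends to a field satisfying the boundary condition. For every field $\xi$,
$$q(w,\xi)=\int_0^\tau\frac d{dt}\big(Jy\cdot\bar\xi\big)\,dt=\big(e^{-2\pi\ii\vt}-1\big)\,Jy(0)\cdot\overline{\xi(0)}.$$
Thus $q(w,w)=0$, the field $w$ is $q$-orthogonal to $F'$, and $w$ is not in the kernel of $q$. Hence $q$ takes a negative value on the $q$-orthogonal complement of $F'$. Its index is at least $j+1$. \hb

{\bf Lemma 3.4.} {\it Suppose that (W) holds and $y$ is symmetric. If $0<\vt<\min\{1/2,\tau/a_j\}$ and $\vt$ is not an angle, then $2\La_\tau(\vt)-i(y)\ge2j+2$.}

{\bf Proof.} Let $g$ be the number of angles $\theta_l>\vt$. Since $M_\tau=M_{\tau/2}^2$, exactly $g$ eigenvalues of $M_{\tau/2}$ have the form $e^{2\pi\ii\theta}$ with $\vt/2\le\theta\le1/2-\vt/2$. Proposition 3.1 and Lemma 3.3(i) give
$$\La_\tau(\vt)=\La_{\tau/2}(\vt/2)+\La_{\tau/2}(1/2-\vt/2)\ge2\La_{\tau/2}(\vt/2)-g\ge2j-g.$$
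At most $n-1-g$ angles are smaller than $\vt$, so (\ref{bott}) gives $\La_\tau(\vt)-i(y)\ge g+2$. Add the two inequalities. \hb

\section{Forward and backward recurrence times}

We now fix a sequence of non-degenerate hypersurfaces $\Sg_\nu\in\H(2n)$, numbers $a_\nu>0$, a group $\Gamma$ as in Section 2 for all of them, and a non-principal ultrafilter on $\N$. Limits are taken along the ultrafilter. Assertions are meant to hold for a set of $\nu$ in the ultrafilter, and $\nu$ is dropped from the notation. In particular, data with finitely many possible values may be regarded as constant. We assume:

\smallskip
(F) {\it $\tau_1=1\le a$ and $\lim\tau_n/a=\infty$.}

\smallskip
Call a sequence $t$ of real numbers {\it admissible} if $\lim|t|/a<\infty$. By (F), there is $r$ with $1\le r<n$ such that $\tau_r$ is admissible and $\tau_{r+1}$ is not. We call the corresponding $r$ prime closed characteristics {\it short}. They are permuted by $\Gamma$. Every closed characteristic with admissible action is an iterate of a short one.

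The {\it frequencies} are the numbers $1/(2\tau_y)$ and $\theta_l/\tau_y$, where $y$ is short and $\theta_l$ is an angle of $y$. A frequency $f$ is {\it active} if $\lim af>0$, and {\it dormant} otherwise. We use the same words for the angles. Each $1/(2\tau_y)$ is active. If $f$ is dormant and $t$ is admissible, then $tf=o(1)$.

Fix $\delta\in(0,1/8)$. It will be chosen small in terms of $n$, and of $\varepsilon$ in Theorem 1.1(ii). The constants implicit in $O(1)$ and $O(\delta)$ depend only on $n$.

\medskip
{\bf Definition 4.1.} {\it An admissible $t>0$ is {\rm forward} if $tf\in\Z+(0,\delta)$ for every active frequency $f$. It is {\rm backward} if $tf\in\Z+(-\delta,0)$ for every active frequency $f$.}

\medskip
Forward and backward times are regular values of $\Psi$.

\medskip
{\bf Proposition 4.2.} {\it For every $L>0$ there are a backward time $t\ge La$ and $\beta\in\N$, independent of $\nu$, such that $2^\beta t$ is forward.}

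{\bf Proof.} Order the active frequencies as $f_1\le\dots\le f_M$. For admissible $t$ put
$$\phi(t)=\lim\,(tf_1,\dots,tf_M)\in\R^M/\Z^M.$$
This is a homomorphism defined on a real vector space. Let ${\bf T}$ be the closure of its image. A real vector space has no non-trivial finite quotient, so ${\bf T}$ is connected. Thus it is a subtorus, with Lie algebra $W\subset\R^M$.

We claim that $W$ contains a vector whose coordinates are all positive. Choose $\eta\in(0,1/4)$ so small that every vector of $[-\eta,\eta]^M$ which projects into ${\bf T}$ lies in $W$. Put $P=([1/\eta]+1)^M$. Fix $l$, and put $h=\eta/(Pf_l)$. This is admissible because $f_l$ is active.

By Dirichlet's theorem, there is an integer $1\le b\le P$ such that each $bhf_{l'}$ is within $\eta$ of an integer. So $\phi(bh)$ has a lift $v^l\in W\cap[-\eta,\eta]^M$. For $l'\le l$ we have $0<bhf_{l'}\le b\eta/P\le\eta$. Hence
$$v^l_l=b\eta/P>0,\qquad v^l_{l'}\ge0\quad\mbox{for }l'<l.$$
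Choose $\lambda_1,\dots,\lambda_M>0$ successively, each large compared with the preceding ones. Then all coordinates of $\sum_l\lambda_lv^l$ are positive. This proves the claim.

It follows that $U={\bf T}\cap(0,\delta)^M$ is a non-empty open subset of ${\bf T}$. The set $-U$ contains the image of a ball in $W$, so $2^\beta(-U)={\bf T}$ for some $\beta$. Therefore
$$U'=\{x\in-U\mid2^\beta x\in U\}$$
is open and non-empty. Choose an admissible $t_0$ with $\phi(t_0)\in U'$. By compactness, there are arbitrarily large integers $m$ for which $m\phi(a)$ is arbitrarily close to $0$. For a suitable one, $t=t_0+ma$ satisfies $t\ge La$ and $\phi(t)\in U'$. \hb

We next fix $L$. Define the {\it slopes}
$$\rho_y=\frac{\hat i(y)}{\tau_y}\ge\frac2{\tau_y},\qquad \rho_*=\sum_{[y]}\frac{\epsilon(y)+\epsilon(y^2)}{\tau_y},$$
where $y$ is short. Note that $|\rho_*|\le2n$. Let $B$ be a constant, depending only on $n$, which exceeds the two bounds $O(1)$ to which (\ref{sep}) is applied below. Choose $L$ so large that $La\ge4\tau_r+8n$, and that each of the finitely many numbers
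$$L\lim a\,|\rho/\rho_y-1|,\qquad y\mbox{ short},\quad \rho=\rho_*\mbox{ or }\rho=\rho_z\mbox{ with }z\mbox{ short},$$
is either zero or larger than $B$. Then, for every admissible $t\ge La$,
\begin{equation}\label{sep}
t\,|\rho/\rho_y-1|\le B\quad\Longrightarrow\quad t\,|\rho/\rho_y-1|=o(1).
\end{equation}

Let $t\ge La$ be forward or backward, and let $y$ be short. Let $k=k_y$ be the even integer nearest to $t/\tau_y$, so that $|k-t/\tau_y|<2\delta$. Let $n_l$ be the integer nearest to $t\theta_l/\tau_y$. It is zero if $\theta_l$ is dormant. Then $|k\theta_l-n_l|<2\delta$, and the even integer
\begin{equation}\label{dy}
d_y=kp+2\sum_l\sigma_ln_l\qquad\mbox{satisfies}\qquad d_y=k\,\hat i(y)+O(\delta).
\end{equation}
Finally put
\begin{equation}\label{Ly}
\La_y=i(y)+n+1-\sum_{\theta_l\ {\rm dormant}}\sigma_l.
\end{equation}
If $\eta>0$ is small and independent of $\nu$, then $\vt=\eta\tau_y/a$ is less than $1/2$ and separates the dormant angles from the active ones. So (\ref{bott}) gives
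\begin{equation}\label{Lb}
\La_y=\La_{\tau_y}(\eta\tau_y/a)\ge i(y)+2.
\end{equation}

{\bf Lemma 4.3.} {\it (i) If $t$ is forward, then $i(y^k)\le d_y-2$ and $i(y^{k+1})\ge d_y$.

(ii) If $t$ is backward, then $i(y^{k-1})=d_y+i(y)-2\La_y$, and $i(y^m)\le d_y-2\La_y-2$ for $1\le m\le k-2$.}

{\bf Proof.} (i) Each $[k\theta_l]$ equals $n_l$ or $n_l-1$, so (\ref{iter}) gives $i(y^k)+n+1\le d_y+n-1$. For every angle, active or dormant, $t\theta_l/\tau_y-n_l\in(0,\delta)$. Hence
$$(k+1)\theta_l=t\theta_l/\tau_y+(k+1-t/\tau_y)\theta_l\in(n_l,n_l+1).$$
Now (\ref{iter}) gives $i(y^{k+1})=d_y+i(y)$.

(ii) We have $t/\tau_y-k+1\in(0,1)$. For an active angle,
$$(k-1)\theta_l=t\theta_l/\tau_y-(t/\tau_y-k+1)\theta_l\in(n_l-1,n_l).$$
For a dormant angle, $[(k-1)\theta_l]=0=n_l$. Let $b$ be the sum in (\ref{Ly}). By (\ref{iter}),
$$i(y^{k-1})+n+1=d_y-p-\sum_l\sigma_l+2b=d_y-(i(y)+n+1)+2b.$$
This is the first assertion. The second follows from it and (\ref{step}). \hb

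The signs in Definition 4.1 are what make this lemma hold without a lower bound for the angles.

\medskip
{\bf Proposition 4.4.} {\it If $\delta$ is small and $t\ge La$ is forward, then $\dim H_*(Y_t;\Z_2)=2$.}

{\bf Proof.} Suppose $\tilde H_q(Y_t;\Z_2)\ne0$. We show that $q$ is odd. This suffices, because the Euler characteristic of $Y_t$ is zero.

By Lemma 2.3, the inclusions $Y_{t-1}\subset Y_t\subset Y_{t+1}$ are both null-homotopic. So, by Proposition 2.1, some iterate with action $s\in[t-1,t)$ has index $q$ or $q-1$, and some iterate with action $s'\in(t,t+1]$ has index $q$ or $q+1$. Since $t$ is forward and all actions are at least $1$, these iterates are $y^{k_y}$ and $z^{k_z+1}$ for some short $y$ and $z$. By Lemma 4.3(i),
\begin{equation}\label{sq}
d_z-1\le q\le d_y-1.
\end{equation}
We have $1\ge s'-t\ge(1-2\delta)\tau_z$. Hence $\tau_z\le2$, $\rho_z\ge1$ and $1/2\le s'-s\le2$. By (\ref{mean}),
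\begin{equation}\label{ss}
|\rho_zs'-\rho_ys|\le2n.
\end{equation}
Dividing by $\rho_z$ we get $t|\rho_y/\rho_z-1|=O(1)$, so this quantity is $o(1)$ by (\ref{sep}). Then (\ref{ss}) gives $\rho_z(s'-s-o(1))\le2n$. Thus $\rho_z$ and $\hat i(z)$ are $O(1)$, and $t\rho_y=t\rho_z+o(1)$. By (\ref{dy}),
$$d_y\le t\rho_y+O(\delta),\qquad d_z\ge t\rho_z-O(\delta).$$
For small $\delta$ these integers satisfy $d_y\le d_z$. So (\ref{sq}) gives $q=d_y-1$, which is odd. \hb

\section{Proof of the main theorems}

We keep assumption (F), and fix a backward time $t\ge La$ as in Proposition 4.2. The numbers $k_y$ and $d_y$ refer to this $t$. Summing over the short closed characteristics modulo $\Gamma$, put
\begin{equation}\label{ds}
d=\sum_{[y]}k_y\big(\epsilon(y)+\epsilon(y^2)\big),\qquad \chi=\sum_{[y]}\epsilon(y^2).
\end{equation}
Then $|\chi|$ is at most the number of classes $[y]$, and in particular at most $r$.

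\medskip
{\bf Proposition 5.1.} {\it Let $\delta$ be small. For each integer $0\le l\le2n$ there are a short $y$ and $m<k_y$ such that
\begin{equation}\label{car}
d_y=d,\qquad i(y^m)=d-2\chi-2l-2.
\end{equation}
Moreover there is a short $y$ such that}
\begin{equation}\label{key}
\tau_y<\frac1{1-2\delta},\qquad 2\chi+2=2\La_y-i(y).
\end{equation}

{\bf Proof.} Proposition 4.4 applies to the forward time $2^\beta t$, so Proposition 2.5 applies to $t$. The iterates with action below $t$ are the $y^m$ with $y$ short and $m<k_y$. Each $k_y$ is even, so Lemma 2.2 gives
\begin{equation}\label{N}
N:=N(t)=d/2-\chi.
\end{equation}
Also $d=t\rho_*+O(\delta)$, by (\ref{ds}).

By Proposition 2.4 we have $N>2n$ and $t-l-1\le c_{N-l}<t$, and some iterate $y^m$ has action $c_{N-l}$ and index $2N-2l-2$. Here $y$ is short and $m<k_y$. This gives the second equality in (\ref{car}).

Since $t-m\tau_y\ge(1-2\delta)\tau_y$, we have $\tau_y=O(1)$ and $1/\rho_y=O(1)$. By (\ref{mean}) and (\ref{N}),
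$$\rho_y\,m\tau_y=t\rho_*+O(1),\qquad m\tau_y=t+O(1),\qquad m\tau_y\ge t/2.$$
Hence $\rho_y=O(1)$ and $t|\rho_*/\rho_y-1|=O(1)$. By (\ref{sep}), $t\rho_y=t\rho_*+o(1)$. As $\hat i(y)=O(1)$, formula (\ref{dy}) now gives
$$d_y=t\rho_y+O(\delta)=d+O(\delta)+o(1).$$
For small $\delta$ this forces $d_y=d$.

For $l=0$ we have $1\ge t-m\tau_y>(k_y-m-2\delta)\tau_y$. So $m=k_y-1$ and $\tau_y<1/(1-2\delta)$. Comparing (\ref{car}) with Lemma 4.3(ii), we obtain (\ref{key}). \hb

{\bf Proof of Theorem 1.1.} Suppose that one of the assertions fails for some $j$. Rescaling $\Sg$ multiplies all $\tau_l$ and $a_l$ by the same factor. So there is a sequence of counterexamples with $\tau_1=1$ along which the ratio in question tends to infinity. Put $a=a_j$. By Lemma 3.3(i) we have $a\ge1$, and so (F) holds. In cases (i) and (ii) we have $r<j$, and in case (iii) we have $r\le[j/2]$.

(iii) Take $\Gamma=\{1\}$, and let $y$ be as in (\ref{key}). By (\ref{Lb}) and Lemma 3.3(ii), $\La_y\ge j+1$ and $\La_y-i(y)\ge2$. Hence $2\chi+2\ge j+3$, and $r\ge\chi\ge(j+1)/2$. This is a contradiction.

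(ii) Take $\Gamma=\{1\}$, and choose $\delta$ so small that $1/(1-2\delta)<1+\varepsilon$. The closed characteristic $y$ in (\ref{key}) is then the shortest one, so $i(y)=0$. Thus $r\ge\chi=\La_y-1\ge j$, a contradiction.

(i) Take $\Gamma=\{\pm1\}$. In this part we use only (W). Write $r=r_1+2r_2$, where $r_1$ counts the symmetric short closed characteristics and $r_2$ the pairs $\{y,-y\}$ of non-symmetric ones. Then $|\chi|\le r_1+r_2<j$.

For each $0\le l\le j-\chi-1$, the iterate $y^m$ in (\ref{car}) has index at least $d-2j$. By (\ref{Lb}) and Lemma 3.3(i) we have $\La_y\ge j$. So Lemma 4.3(ii) excludes $m\le k_y-2$, and $m=k_y-1$. If $y$ were symmetric, Lemmas 3.4 and 4.3(ii) would give $i(y^m)\le d-2j-2$. Hence $y$ is not symmetric.

The iterates $y^{k_y-1}$ and $(-y)^{k_y-1}$ have the same index, so different values of $l$ give different pairs. Therefore $r_2\ge j-\chi\ge j-r_1-r_2$. This means $r\ge j$, a contradiction. \hb

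{\bf Proof of Theorem 1.2.} Otherwise there is a sequence of counterexamples with $\tau_1=1$ and $\tau_j/a\to\infty$, where $a=1/\vt$. Then (F) holds and $r<j$. Take $\Gamma=\{1\}$, and let $y$ be as in (\ref{key}). Since $\tau_y<2$, the hypothesis applies to $y$. Its dormant angles are smaller than $\vt$, so there are at most $n-j$ of them. By (\ref{Ly}), $\La_y\ge i(y)+j+1$. Now (\ref{key}) gives $r\ge\chi\ge j$, a contradiction. \hb

For the corollaries we use the following identity. At $x\in\Sg$, write a vector as $v=\alpha x+w$ with $w$ tangent to $\Sg$. Since $H''(x)x=H'(x)$,
\begin{equation}\label{split}
H''(x)v\cdot v=2\alpha^2+H''(x)w\cdot w.
\end{equation}

{\bf Proof of Corollary 1.3.} By Blaschke's rolling theorem, $\Sg$ lies in a ball of radius $R$, so $|x|\le2R$ on $\Sg$. Let ${\bf n}$ be the outer unit normal and ${\rm II}$ the second fundamental form. Then
$$H''(x)w\cdot w=\frac{2\,{\rm II}(w,w)}{x\cdot{\bf n}}\ge\frac{|w|^2}{R^2}.$$
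By (\ref{split}) and the Cauchy--Schwarz inequality, $|v|^2\le3R^2H''(x)v\cdot v$. Thus (\ref{Q}) holds with all $a_l=6\pi R^2$. Apply Theorem 1.1 with $j=n$. \hb

{\bf Proof of Corollary 1.4.} After a linear symplectic change of coordinates, $Q=Q_a$. The body $K$ contains $\{Q_a\le1/\kappa\}$, whose volume is $a_1\cdots a_n/(\kappa^nn!)$. Multiply the $n$ inequalities of Theorem 1.1(i). \hb

{\bf Proof of Corollary 1.5.} Let $h=\frac12|p|^2+V(q)$ and $h_0=\frac12|p|^2+\frac12\sum_l\omega_l^2q_l^2$. Then $h''\ge h_0''$ and $h\ge h_0$. On $\Sg=h^{-1}(E)$ we have $H'=\mu h'$, where $\mu=2/(h'(x)\cdot x)\le2/E$ by convexity. For tangent vectors, $H''w\cdot w=\mu h''w\cdot w$. Also
$$h_0''v\cdot v\le4E\alpha^2+2h_0''w\cdot w.$$
So (\ref{split}) gives $H''\ge\frac\mu4h_0''$.

Let $(\tau,y)$ be a prime closed characteristic, and let $T_h$ be its period for the flow of $h$, whose time we denote by $s$. Then
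$$\int_0^\tau\mu(y(t))\,dt=T_h,\qquad \tau=\int_0^{T_h}|p|^2ds\le2ET_h.$$
Thus $\lambda=2E\mu(y)$ has mean value at least $1$, and $H''(y)\ge\lambda\,h_0''/(8E)$. The form $h_0/(8E)$ is linearly symplectically equivalent to $Q_a$ with $a_l=16\pi E/\omega_l$. Hence (W) holds, and this is all that the proof of Theorem 1.1(i) used. \hb

\end{document}
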